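\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} {\it #2.}}
\title{An optimal modulus of compactness in thin-film micromagnetics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ignat and Otto proved that thin-film magnetizations with energy near that of the Landau state are compact in $L^1$ when a vortex costs more than a N\'eel wall. We replace this statement by an a priori estimate for the increments of the magnetization. The estimate is linear in the energy and holds at every energy level, for any number of vortices. In the regime of Ignat and Otto it is a uniform bound in $B^{1/4}_{4,\infty}$, and the exponent $4$ is optimal. When vortices are much cheaper than N\'eel walls, the exponent changes: the limits at the critical energy level are exactly the divergence-free unit vector fields in $B^{1/2}_{2,\infty}$.
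\end{abstract}

\section{Introduction}

We study the reduced model for a thin ferromagnetic film considered by Ignat \& Otto \cite{IO11}. The cross-section $\Omega\subset\RR^2$ is bounded, simply connected and of class $C^{1,1}$. A magnetization $m=(m',m_3)\in H^1(\Omega,S^2)$ is {\it admissible} if $m'\cdot\nu=0$ on $\partial\Omega$. It is extended by zero, and its energy is
$$E(m)=\int_\Omega|\nabla m|^2+\frac1{\eps^2}\int_\Omega m_3^2+\frac1\eta\|\nabla\cdot m'\|^2_{\dot H^{-1/2}(\RR^2)}.$$
As $\eps,\eta\to0$, configurations of low energy should approach solutions of
\begin{equation}\label{eik}
m_3=0,\quad |m'|=1\ \text{ a.e. in }\Omega,\qquad \nabla\cdot m'=0\ \text{ in }\RR^2.
\end{equation}
Two kinds of singularities occur. A vortex costs about $2\pi|\log\eps|$, and the boundary condition forces one. A N\'eel wall of angle $2\vartheta$ costs about $\pi(1-\cos\vartheta)^2/(\eta|\log\eta|)$ per unit length.

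The main result of \cite{IO11} (Theorem 2 there) gives $L^1$ compactness, with limits solving \eqref{eik}, if $\eps^{1/2}\lesssim\eta$, $\log|\log\eps|\lesssim1/(\eta|\log\eta|)$ and
$$E(m)-2\pi|\log\eps|\le\min\Big\{2\pi\alpha|\log\eps|,\ \frac C{\eta|\log\eta|}\Big\},\qquad\alpha<\frac12.$$
It builds on the work of DeSimone, Kn\"upfer \& Otto \cite{DKO} and Ignat \& Otto \cite{IO08} on $S^1$-valued fields; see also C\^ote, Ignat \& Miot \cite{CIM}. These compactness theorems are qualitative, and they allow at most one vortex.

Our aim is to find the modulus of compactness, and to see how it depends on the price of a vortex. For the Aviles--Giga energy, whose wall cost is cubic, the natural space is $B^{1/3}_{3,\infty}$ (Ghiraldin \& Lamy \cite{GL}). Besov estimates for a Ginzburg--Landau energy with penalized divergence are proved in \cite{BMMPS}. Here the cost of a small N\'eel wall is quartic, so it does not control the entropy production on which those results rest. Moreover, cheap vortices allow a wall to be replaced by many weaker ones, as in the cross-tie wall (Alouges, Rivi\`ere \& Serfaty \cite{ARS}).

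\section{Main results}

Throughout, $0<2\eps\le\eta\le\eta_0(\Omega)$. We set
$$L=|\log\eta|,\qquad\Lambda=\eta L\log\frac\eta\eps,\qquad\kappa=\Big(1+\log_+\frac1\Lambda\Big)^{-1/2},$$
$$F(m)=\eta L\,\big(E(m)-2\pi|\log\eps|\big).$$
Thus $\Lambda$ compares the cost of a vortex with that of a N\'eel wall of unit length.

\medskip\noindent{\bf Notation.} We write $D_zf=f(\cdot+z)-f$. The notation $a\lesssim b$ means $a\le Cb$, with $C$ depending at most on $\Omega$.

\begin{thm}\label{T1}
For every admissible $m$ and every $z\in\RR^2$,
\begin{equation}\label{main}
\int_{\RR^2}\min\big\{|D_zm|^4,\ \kappa|D_zm|^2\big\}\,dx\lesssim|z|\,\big(F(m)_++\kappa+\eta L\log|\log\eps|\big).
\end{equation}
In particular, if $\eta\to0$, $\eta L\log|\log\eps|\lesssim1$ and $F(m_{\eps,\eta})/\kappa$ is bounded above, then $\{m_{\eps,\eta}\}$ is relatively compact in $L^1$ and its limits solve \eqref{eik}.
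\end{thm}

This contains \cite[Theorem 2]{IO11}, whose hypotheses imply $F\lesssim\min\{\Lambda,1\}\lesssim\kappa$. If $\Lambda\gtrsim1$, then \eqref{main} bounds the magnetizations themselves, and not only their limits, in $B^{1/4}_{4,\infty}$. This exponent cannot be improved.

\begin{pro}\label{P1}
Let $\Omega=\{x:\dist(x,[-1,1]\times\{0\})<1\}$ and $1\le p<4$. Along any sequence $2\eps\le\eta\to0$ there are admissible fields with $F\le C$ and $\sup_z|z|^{-1}\int|D_zm|^p\to\infty$.
\end{pro}

If $\Lambda\to0$, the quadratic branch of \eqref{main} is the one that survives in the limit, and it describes the set of limits completely. This regime includes $\eps=\eta^q$ for every $q>1$. Set
$$Q(m)=\sup_{z\ne0}\frac1{|z|}\int_{\RR^2}|D_zm|^2\,dx.$$

\begin{thm}\label{T2}
Fix a sequence $(\eps,\eta)$ with $\Lambda\to0$. A field $m$ is the $L^1$ limit of admissible fields with $F/\kappa$ bounded above if and only if it solves \eqref{eik} and $Q(m)<\infty$. For every solution of \eqref{eik},
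$$Q(m)\lesssim1+\Gamma\text{-}\liminf\frac F\kappa(m)\le1+\Gamma\text{-}\limsup\frac F\kappa(m)\lesssim Q(m).$$
\end{thm}

These limits are therefore more regular than Aviles--Giga limits. By Lamy \& Marconi \cite{LM}, their entropy production is concentrated on the jump set.

Two points remain open here. The constants in Theorem \ref{T2} do not match, so we determine the domain and the size of the $\Gamma$-limit but not its value. Also, the term $\log|\log\eps|$ in \eqref{main} is inherited from \cite{IO11}; it matters only if $\eps$ is doubly exponentially small.

The proof of Theorem \ref{T1} uses the orbits of $(m')^\perp$, as in \cite{DKO,IO08}. We continue them through clusters of vortices, and charge each deviation from a straight line to the energy in a thin tube. The price of a cluster is found by applying the resulting estimate to itself. For the upper bound we replace a wall by about $\kappa^{-2}$ generations of weak walls. That line energies with exponent above $3$ can be lowered by microstructure was discovered by Ambrosio, De Lellis \& Mantegazza \cite{ADM}.

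Section \ref{S3} collects known tools. Section \ref{S4} proves the estimate assuming a given price for clusters. Section \ref{S5} determines this price and proves Theorem \ref{T1}. Section \ref{S6} contains the constructions.

\section{Some preliminaries}\label{S3}

Let $v=(m')^\perp$ and $\sigma=\curl v=\nabla\cdot m'$. By density (see \cite[Section 7]{IO11}) we may take $m$ of class $C^1$. A length is {\it dyadic} if it lies in $2^{\ZZ}\eta$. Fix a radial mollifier $\varrho\ge0$ supported in $B_{1/2}$. Put $\varrho^s=s^{-2}\varrho(\cdot/s)$ and $f_s=f*\varrho^s*\varrho^s$. We localize the energy by the measure with density
$$\mu=\eta L\big(|\nabla m|^2+\eps^{-2}m_3^2\big){\bf1}_\Omega+L\sum_{s\text{ dyadic}}s\,|\sigma*\varrho^s|^2.$$
By Plancherel, the second term has mass $\lesssim L\|\sigma\|_{\dot H^{-1/2}}^2$. Also,
\begin{equation}\label{ag}
\mu\ge\eta|\nabla v|^2+(1-|v|^2)/\eta\quad\text{in }\Omega.
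\end{equation}
When we rescale space, $\mu$ is rescaled like a length and $L$ is kept fixed.

We use the entropies of DeSimone, Kohn, M\"uller \& Otto \cite{DKMO}, rotated by $90^\circ$. For each entropy $\Phi$ there are smooth $\alpha,\Xi$ such that, for smooth fields $w$,
\begin{equation}\label{ent}
\nabla\cdot\Phi(w)=\alpha(w)\curl w+\Xi(w)\cdot\nabla(1-|w|^2).
\end{equation}
A {\it zero state} is a curl-free unit field $u$ with $\nabla\cdot\Phi(u)=0$ for all entropies.

\begin{thm}\label{JOP}
{\rm(a) (Jabin, Otto \& Perthame \cite{JOP})} A zero state in a disc $B$ is either a vortex $\pm(x-a)/|x-a|$ with $a\in B$, or satisfies $|\nabla u|\lesssim1/\dist(\cdot,\partial B)$.

{\rm(b) (\cite{ADM,DKMO})} Curl-free fields $w_t$ with $\int_Bt|\nabla w_t|^2+(1-|w_t|^2)^2/t$ bounded as $t\to0$ are relatively compact in $L^1(B)$.
\end{thm}

Let $g_\eps(v)=|\nabla v|^2+\eps^{-2}(1-|v|^2)^2$.

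\begin{thm}[Ignat \& Otto \cite{IO11}]\label{IO}
{\rm(a)} If $m$ is admissible and $\int_\Omega g_\eps(v)\le\frac52\pi|\log\eps|$, then two discs of radius $r^*=10|\log\eps|^{-3}$ carry at least $2\pi|\log\eps|-C\log|\log\eps|$ of this integral.

{\rm(b)} If $X=\int_{B_r}g_\eps(v)\le c\log(\eta/\eps)$, then there is a smooth unit field $\tilde v$ on $B_{r-C\eta}$ with $\int|\nabla\tilde v|^2+\eta^{-2}|\tilde v-v|^2\lesssim X$.
\end{thm}

Part (a) is Theorem 3 there. Part (b) is Steps 2--6 of Section 6 there, rescaled to a grid of mesh $\eta$. If $\eta/\eps$ is bounded, the degrees on the cells vanish simply because $v$ has small oscillation on their boundaries.

The next two lemmas are versions of arguments from \cite{DKO,IO08}.

\begin{lem}\label{circ}
Let $\eta\le W\le1/\eta$, $|\chi|\lesssim1$, $|D\chi|(\RR^2)\le\Pi$ and $\int|\chi|\lesssim W\Pi$. Then
$\big|\int\chi\,\sigma_\eta\big|^2\lesssim\Pi\,\mu(\operatorname{supp}\chi+B_W)$.
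\end{lem}

\begin{proof}
We may take $W$ dyadic. Write
$$\sigma_\eta=\sigma_W+\sum_{\eta\le s<W}(\varrho^s-\varrho^{2s})*(\varrho^s+\varrho^{2s})*\sigma.$$
There are $\lesssim L$ terms. Apply Cauchy--Schwarz, using $\|\chi*(\varrho^s-\varrho^{2s})\|_2^2\lesssim s\Pi$ and $\|\chi*\varrho^W\|_2^2\lesssim W\Pi$.
\end{proof}

By Poincar\'e--Bendixson theory, an orbit of a nonvanishing Lipschitz field on a closed disc leaves the disc in both time directions, and meets each transversal segment at most once. Its piece through the centre, from a boundary point $p$ to a boundary point $q$, is a simple arc which we call the {\it crosscut}. Closing it by three segments gives a loop with bounded winding number.

\begin{lem}\label{novort}
For each $\delta>0$ there is $K_0$ with the following property. If $B_r\subset\Omega$, $r\ge\eta$ and $K_0\mu(B_r)\le\min\{r,\Lambda\}$, then $\fint_{B_r}|v-u|\le\delta$ for a locally Lipschitz zero state $u$.
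\end{lem}

\begin{proof}
Consider a sequence with $\mu(B_r)/\min\{r,\Lambda\}\to0$. If $r/(\eta L)$ is bounded, Poincar\'e's inequality shows that $v$ approaches a constant unit vector. Otherwise take $\tilde v$ from Theorem \ref{IO}(b) and rescale to $r=1$.

The field $f=\tilde v-v_\eta$ satisfies $\int\eta|\nabla f|^2+|f|^2/\eta\to0$ locally. Splitting $\chi=\chi_\eta+(\chi-\chi_\eta)$ gives $\int\chi\curl f=o(\sqrt\Pi)$. By Lemma \ref{circ}, the circulation of $\tilde v$ along loops as above, of length $\Pi$, is $o(\sqrt\Pi)$. For the crosscut of $B_T(x)\Subset B_1$ and $y,y'\in B_T(x)$, this yields
$$2T\le|p-y|+\int_{[y,y']}\tilde v\cdot dl+|y'-q|+o(1).$$
Let $\nabla\psi$ be the weak limit of $v$. Average in $y,y'$, pass to the limit, and let $y\to p$, $y'\to q$. We find $\psi(q)-\psi(p)\ge2T$.

So the $1$-Lipschitz function $\psi$ is touched at $x$ from above and below by cones with apexes at distance $T$. Hence $\psi\in C^{1,1}_{loc}$ and $|\nabla\psi|=1$, and the convergence is strong.
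\end{proof}

We now fix three constants. Call a disc $B$ {\it flat} if $|\fint_Bv|\ge1-\delta_0$. Take $\delta_0$ so small that:
\begin{itemize}
\item a vortex centred in $B$ has $|\fint_Bu|<1-2\delta_0$;
\item if $B_s(y)$ is flat, then all $v_t$ with $s/8\le t\le s$ are within $1/10$ of one unit vector on $\bar B_{s-t}(y)$.
\end{itemize}
By Theorem \ref{JOP}(a), we can choose $\theta\in2^{-\mathbb N}$ and then $\delta_1$ so small that the following holds.
\begin{itemize}
\item[(F)] Let $\fint_{B_r(x)}|v-u|\le\delta_1$ for a zero state $u$. Let $|y-x|\le r/2$ and $\theta^2r\le s\le\theta r$. Then $B_s(y)$ is flat, unless $u$ is a vortex centred within $s/(4\theta)$ of $y$. This exception does not occur if $B_r(x)$ is flat.
\end{itemize}
From now on, $K_0$ is the constant of Lemma \ref{novort} for $\delta=\delta_1$.

\begin{df}
Let $K\ge1$. Property $(P_K)$ holds in an open set $O\subset\Omega$ if every disc $B_r\subset O$ with $r\ge\eta$ and $K\mu(B_r)\le r$ admits a zero state $u$ with $\fint_{B_r}|v-u|\le\delta_1$. A disc $B_s$ is $\delta$-good if it lies in $O$, is flat, and $K\mu(B_s)\le\delta s$.
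\end{df}

\section{Estimate of the increments}\label{S4}

In this section $(P_K)$ holds in $O$, and $\partial O$ can be covered by $\cM/s$ discs of radius $s$ for each $s\le\operatorname{diam}O$. Put $\Psi(a)=\min\{a^4,a^2/K\}$. Then $\Psi(\lambda a)\le\max\{\lambda^2,\lambda^4\}\Psi(a)$. Areas are understood as outer measures.

\begin{pro}\label{P2}
{\rm(a)} $\int_{\RR^2}\Psi(|D_z(v{\bf1}_O)|)\lesssim|z|\,(\mu(O)+\cM/K)$.

{\rm(b)} If $O=B_r$ is $1$-good and $|z|\le r/4$, then
$$\int_{B_{r/4}}\Psi\big((|D_zv|-C|z|/r)_+\big)\lesssim|z|\,\mu(B_r).$$
\end{pro}

We first count the discs that are not good.

\begin{lem}\label{count}
For $s\ge\eta$ and $\delta\le1$, the set of $y\in O$ for which $B_s(y)$ is not $\delta$-good has area $\lesssim s\,(K\mu(O)/\delta+\cM)$. In case (b), the term $\cM$ can be dropped if we restrict to $y\in B_{r/2}$ and $s\le\theta r$.
\end{lem}

\begin{proof}
Let $X=K\mu(O)/\delta+\cM$ and $s_j=\theta^{-j}s$. Let $A_j$ be the set of $y\in O$ with $K\mu(B_{s_j}(y))>\delta s_j$ or $B_{s_j}(y)\not\subset O$. It is covered by $\lesssim X/s_j$ discs of radius $s_j$. In particular $|A_0|\lesssim sX$.

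If $B_s(y)$ is not flat, let $j\ge1$ be the first index with $y\in A_j$. By (F), no $B_{s_i}(y)$ with $i<j$ is flat. Take two such points with the same $j$. For $2\le i<j$, property (F) at scale $s_{i-2}$ shows that $|y-y'|\le s_i/2$ implies $|y-y'|\le s_{i-1}/2$. So the points of index $j$ have area $\lesssim s^2X/s_j$. Now sum over $j$.

In case (b), the largest $s_j\le\theta r$ gives a flat disc. So the index $j$ occurs at a scale at most $\theta r$, and the boundary plays no role.
\end{proof}

\begin{lem}\label{tube}
There is $\delta_2>0$ with the following property. Let $T\ge\eta/\theta$ be dyadic and let $B_{16T}(x)$ be $\delta_2$-good. For $t\in[T,2T]$ there are a dyadic $H=H(t)\in[\eta,T]$, a unit vector $e=e(t)$ and an arc $\gamma(t)\subset\bar B_t(x)$ through $x$, increasing with $t$, such that:
\begin{itemize}
\item[(i)] $\gamma(t)$ lies within $2H$ of the line $x+\RR e$.
\item[(ii)] If $H>\eta$, then $\mu(\gamma(t)+B_H)\gtrsim T\Psi(H/T)$.
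\item[(iii)] Let $\tau\le1/2$ and $H\le W\le c\tau T$. For $y,y'$ in the rectangle $|(y-x)\cdot e|\le t-\tau T$, $|(y-x)\wedge e|\le W$,
$$\Big|\int_{[y,y']}(v_\eta-e)\cdot dl\Big|\lesssim\frac{W^2}{\tau T}.$$
\end{itemize}
\end{lem}

\begin{proof}
\step1{Removing the vortices} Put $r=16T$. Call $B_s(y)$ {\it heavy} if $y\in B_{r/2}(x)$, $\eta\le s\le\theta r$ and $K\mu(B_s(y))>s$. By Vitali's lemma and by merging discs that intersect, all heavy discs are covered by finitely many disjoint closed discs $D_j$, of radii $r_j\le5K\mu(D_j)\le5\delta_2r$.

Let $s(y)$ be the supremum of $\eta$ and of $s'-|y-y'|$ over all heavy $B_{s'}(y')$. This function is $1$-Lipschitz, and equals $\eta$ outside the $D_j$. Iterating (F) from the scale $r$ downwards shows that $B_s(y)$ is flat for $s(y)\le s\le\theta r$. Hence $\bar v(y)=v_{s(y)}(y)$ is Lipschitz and does not vanish on $B_{r/2}(x)$. Let $\gamma=\gamma(t)$ be its crosscut of $B_t(x)$, from $p$ to $q$, and put $e=(q-p)/|q-p|$.

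\step2{Choice of the width} Let $N_W=(\gamma+B_W)\cap B_r(x)$. Fix a small $\delta_3$ and take $\delta_2\ll\theta\delta_3$. Let $H$ be the smallest dyadic length $\ge\eta$ such that
\begin{equation}\label{light}
\mu(N_W)\le\delta_3T\Psi(W/T)\quad\text{for all dyadic }W\ge H.
\end{equation}
Then $H\le T$, and (ii) holds by minimality.

Let $D$ be the union of those $D_j$ that meet $\gamma$. If one of them had $2r_j\ge H$, then \eqref{light} would give $r_j\lesssim\delta_3r_j^2/T$, which is impossible. So $D\subset N_H$, and the sum $R$ of these radii satisfies $R\lesssim\delta_3H^2/T$.

For $y\in\gamma\setminus D$ the disc $B_{8\eta}(y)$ is flat, so $\bar v$ is nearly constant on $B_{3\eta}(y)$. Thus $\gamma\cap B_\eta(y)$ has length $\lesssim\eta$. On this piece $1-|v_\eta|\lesssim\mu(B_{2\eta}(y))/\eta$, by \eqref{ag} and Poincar\'e's inequality. Therefore
$$\int_{\gamma\setminus D}(1-|v_\eta|)\lesssim\mu(N_{2\eta})\lesssim\delta_3H^2/T.$$

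\step3{Circulation} Let $\ell$ be the length of $\gamma\setminus D$, and let $W_0$ be the largest distance from $\gamma$ to $[p,q]$. Take $\max\{W_0,H\}\le W\lesssim T$, and $y,y'\in\bar B_t(x)$ within $2W$ of $[p,q]$. Close $\gamma$ by the path $q\to y'\to y\to p$. Let $\chi$ be the winding number of this loop outside $D$, and zero on $D$.

Stokes' theorem, Lemma \ref{circ} and the quartic branch of \eqref{light} give
$$\ell-|p-y|-\int_{[y,y']}v_\eta\cdot dl-|y'-q|\lesssim\Big((\ell+T)\frac{\delta_3W^4}{T^3}\Big)^{1/2}+\frac{\delta_3W^2}T.$$
Hence $\ell\lesssim T$, and the right side is $\lesssim\sqrt{\delta_3}\,W^2/T$.

On the other hand, $\ell+4R\ge|p-w|+|w-q|$ for every $w\in\gamma$. So $\ell+4R\ge|p-q|+cW_0^2/T$. Taking $y=p$, $y'=q$ and $\delta_3$ small, we get $W_0\le H$, which proves (i).

For $y,y'$ as in (iii), we have $|p-y|\le e\cdot(y-p)+CW^2/(\tau T)$, and likewise at $q$. This gives one of the two inequalities in (iii). Exchanging $y$ and $y'$ gives the other.
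\end{proof}

Many arcs may meet near their endpoints, where (iii) gives no information. We therefore choose the length with care. Put $t_i=(2-2^{-i})T$, and let $i=i_x\ge0$ be the first index with $H(t_{i+1})\le16H(t_i)$. Define
$$H_x=H(t_i)\ge16^iH(T),\qquad e_x=e(t_{i+1}),\qquad N_x=\gamma(t_i)+B_{H_x}.$$
The {\it tube} $N_x$ lies within $33H_x$ of its {\it axis} $x+\RR e_x$. With $V_s=v_\eta*\varrho^s$, we have
\begin{equation}\label{dir}
|V_s(y)-e_x|\lesssim2^is/T
\end{equation}
whenever $s\ge H_x$, $|(y-x)\wedge e_x|\le33s$ and $|(y-x)\cdot e_x|\le t_i+s+2^{-i-3}T$. Indeed, this is trivial if $s\gtrsim2^{-i}T$. Otherwise integrate by parts along lines and use (iii) with $\tau=2^{-i-2}$.

\begin{proof}[Proof of Proposition \ref{P2}]
\step1{A stopping length} For dyadic $h\ge\eta$ set
$$b_h(x)=|V_{2h}(x)-V_h(x)|+\sup_{|z|\le2h}|D_zV_h(x)|.$$
Let $T(x)$ be the first dyadic $T\ge h/\theta$ for which either $B_{16T}(x)$ is not $\delta_2$-good, or Lemma \ref{tube} gives $H(T)>h$. Then $b_h(x)\lesssim h/T(x)$. This is trivial if $T(x)\lesssim h$, and otherwise follows from (iii) at the preceding length.

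By Lemma \ref{count}, the points that stop for the first reason contribute to $\int\Psi(b_h)$ at most
$$C\sum_{T\ge h}\frac{h^2}{KT^2}\,T\,(K\mu(O)+\cM)\lesssim h\,(\mu(O)+\cM/K).$$

\step2{Covering by tubes} Among the other points, fix $i_x=i$ and $H_x=H\ge16^ih$. Select disjoint tubes greedily, in order of increasing $T(x)$. Let $N_x$ be selected, $T=T(x)$ and $T'\ge T$. Let $Y$ be the set of points $y$ with $T(y)=T'$ whose tubes meet $N_x$.

By \eqref{dir} at a common point, $|e_y-e_x|\lesssim2^iH/T$. So the axis of $y$ passes within $s=C2^iH$ of $x$. If $T'\le2^{i+6}T$, then $Y$ lies within $C4^iH$ of the axis of $x$. Otherwise \eqref{dir} for the tube $N_y$ applies at $x$, and gives $|e_y-V_s(x)|\lesssim4^iH/T'$. In both cases $|Y|\lesssim4^iHT'$.

The points attached to $N_x$ therefore contribute at most
$$C\sum_{T'\ge T}4^iHT'\,\Psi\Big(\frac h{T'}\Big)\lesssim4^i\frac{h^2}H\,T\Psi\Big(\frac HT\Big)\lesssim4^i\frac{h^2}H\mu(N_x).$$
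Summing over the selected tubes, over $H\ge16^ih$ and over $i$, we get
$$\int_O\Psi(b_h)\lesssim h\,(\mu(O)+\cM/K).$$
In case (b), points with $16T(x)>\theta r$ have $b_h\le Ch/r$. The same argument then gives $\int_{B_{r/2}}\Psi((b_h-Ch/r)_+)\lesssim h\mu(B_r)$.

\step3{Summation over scales} In case (a), the $C|z|$-neighbourhood of $\partial O$ contributes $\lesssim|z|\cM/K$. For $|z|<\eta$, the rest is at most $|z|^2\int_O|\nabla v|^2\le|z|\mu(O)$. For $h\le|z|<2h$ we use
$$|D_zv(x)|\le b_h(x)+\sum_{y\in\{x,x+z\}}\Big(|v-V_\eta|(y)+\sum_{\eta\le s<h}b_s(y)\Big).$$
Here $\int|v-V_\eta|^2\lesssim\eta\mu(O)$ away from $\partial O$. Since $\Psi(\sum_ja_j)\lesssim\sum_j(1+j)^8\Psi(a_j)$, the bounds of Step 2 sum geometrically. This proves (a) and (b).
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

We first turn Proposition \ref{P2}(b) into a bound on the entropy production, by the commutator argument of \cite{CET,DLI}.

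\begin{lem}\label{prod}
Let $(P_K)$ hold in a $1$-good disc $B_r$ with $r\ge\eta$, and put $a=\mu(B_r)/r$. If $\zeta$ is supported in $B_{r/8}$ and $|\nabla^j\zeta|\lesssim r^{-j}$ for $j\le3$, then
$$\Big|\int\Phi(v)\cdot\nabla\zeta\Big|\le C_\Phi\,r\big(a^{2/3}+a^{1/3}L^{-1/2}+(Ka)^{7/6}\big).$$
\end{lem}

\begin{proof}
Take $r=1$ and a dyadic $h\approx a^{1/3}+(Ka)^{2/3}$. We may assume $h\le1/16$, since otherwise the claim is trivial. On $B_{1/8}$ let
$$\omega(x)^2=\fint_{B_h(x)}\fint_{B_h(x)}|v(y)-v(y')|^2,\qquad\omega'=(\omega-Ch)_+.$$
The function $t\mapsto\Psi(\sqrt t)$ is comparable to a convex one. So Proposition \ref{P2}(b) and Jensen's inequality give $\int\Psi(\omega')\lesssim ha$ and $\sup\Psi(\omega')\lesssim a/h$.

On the quartic branch, $\omega'^3\le h^3+\Psi(\omega')/h$. On the quadratic branch, $\omega'^3\lesssim K\Psi(\omega')(Ka/h)^{1/2}$. Thus
$$\int\omega^2+\frac1h\int\omega^3\lesssim h^2+\frac ah+(Ka)^{7/6}\lesssim a^{2/3}+(Ka)^{7/6}.$$
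We have $|\Phi(v)_h-\Phi(v_h)|\le C_\Phi\omega^2$ and $|\nabla\zeta_h-\nabla\zeta|\lesssim h^2$. So we may replace $v$ by $v_h$. By \eqref{ent}, it remains to bound
$$\int|\sigma_h|+\int(1+|\nabla v_h|)(1-|v_h|^2).$$
The first term is $\lesssim(a/(Lh))^{1/2}\lesssim a^{1/3}L^{-1/2}$. In the second, $|\nabla v_h|\lesssim\omega/h$ and $1-|v_h|^2\lesssim\omega^2+(1-|v|^2)_h$. The last summand contributes $\lesssim a$, by \eqref{ag} and Cauchy--Schwarz.
\end{proof}

The only term involving $K$ is superlinear. This lets us determine $K$.

\begin{pro}\label{P3}
Property $(P_K)$ holds in $\Omega$ with $K=C/\kappa$.
\end{pro}

\begin{proof}
\step1{Setup} By Lemma \ref{novort}, each configuration satisfies $(P_K)$ for some finite $K$. If the claim fails, there is a sequence with $K\kappa\to\infty$ for which $(P_K)$ holds and $(P_{K/2})$ does not. Rescale a disc violating $(P_{K/2})$ to $O=B_1$, so that $K\mu(B_1)\le2$.

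Let $\lambda$ be the rescaled value of the length $\Lambda$. Lemma \ref{novort} forces $\lambda\to0$. Moreover $\log(1/\lambda)\lesssim\kappa^{-2}\lesssim L$. By Proposition \ref{P2}(a), a subsequence of $v$ converges in $L^1(B_1)$ to a curl-free unit field $u$. We shall show that $u$ is a zero state, which is a contradiction.

\step2{A Lipschitz choice of good discs} Fix $\delta\in(0,1)$. Call $B_\rho(x)$ {\it clean} if $B_t(y)$ is $\delta$-good whenever $t=(\rho-|y-x|)/4\ge\lambda$.

For a small $c>0$, every $c\delta$-good disc $B_s(x)$ with $s\ge\lambda$ contains a clean $B_\rho(x)$ with $\rho\in(\theta s/2,\theta s)$. To see this, consider the discs $B_t(y)\subset B_s(x)$ with $t\ge\lambda$ and $K\mu(B_t(y))>\delta t$. By Vitali's lemma, their closed fourfold dilates are covered by discs of total radius $\lesssim cs$. Choose $\rho$ so that $\partial B_\rho(x)$ misses them. The density bound then holds for the discs in the definition, and for all larger concentric discs up to radius $\theta s$. Flatness follows by iterating (F).

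Let $r(y)$ be the supremum of $\lambda$ and of $(\rho-|y-x|)/4$ over all clean discs. It is $\frac14$-Lipschitz, and $B_{r(y)}(y)$ is $\delta$-good if $r(y)>\lambda$. By Lemma \ref{count}, $|\{r<s\}|\lesssim s/\delta$ for $s\ge\lambda$. Hence
$$\int_{B_1}\frac{dy}{r(y)}\lesssim\frac1{\delta\kappa^2}.$$

\step3{The entropy production vanishes} Let $\zeta\in C_c^\infty(B_1)$. Cover its support by discs $B(y_j,\theta r_j/16)$, with $r_j=r(y_j)$, such that the discs $B_j=B(y_j,r_j)$ have bounded overlap. Then $M=\sum r_j\lesssim1/(\delta\kappa^2)$. Decompose $\zeta$ by a partition of unity subordinate to the discs $B(y_j,\theta r_j/8)$.

If $r_j>\lambda$, apply Lemma \ref{prod} with the constant $K$. If $r_j=\lambda$ and $\mu(B_j)\le c\lambda$, then by Lemma \ref{novort} we may apply it on $B(y_j,\theta\lambda)$ with the constant $K_0$. If $r_j=\lambda$ and $\mu(B_j)>c\lambda$, the same bound is trivial. H\"older's inequality now gives, with $\mu=\mu(B_1)$,
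\begin{align*}
\Big|\int\Phi(v)\cdot\nabla\zeta\Big|&\le C_{\Phi,\zeta}\big(\mu^{2/3}M^{1/3}+L^{-1/2}\mu^{1/3}M^{2/3}+\delta^{1/6}K\mu\big)\\
&\le C_{\Phi,\zeta,\delta}(K\kappa)^{-1/3}+C_{\Phi,\zeta}\,\delta^{1/6}.
\end{align*}
Pass to the limit and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $E(m)\ge\frac52\pi|\log\eps|$, take $O=\Omega$; then $\mu(O)\lesssim F(m)$. Otherwise let $O$ be $\Omega$ minus the two closed discs of Theorem \ref{IO}(a); then $\mu(O)\lesssim F(m)_++\eta L\log|\log\eps|$. In both cases $\cM\lesssim1$.

Propositions \ref{P2}(a) and \ref{P3} give \eqref{main} for $m'{\bf1}_O$. Away from $\partial O$, we have $\int|D_zm_3|^2\lesssim\min\{|z|^2,\eps^2\}\mu(O)/\eta\le|z|\mu(O)$. The removed discs contribute $\lesssim\kappa|z|$ if $|z|\ge r^*$. If $|z|<r^*$, use instead $\int|D_zm|^2\lesssim|z|^2|\log\eps|+|z|\lesssim|z|$. This proves \eqref{main}.

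Under the last hypotheses of the theorem, the right side of \eqref{main} is $O(\kappa|z|)$. Indeed, $\log|\log\eps|\lesssim L$ when $\Lambda\le1$. Compactness follows from the Kolmogorov--Riesz criterion. The same energy bounds give $m_3\to0$ in $L^2$ and $\sigma\to0$ in $\dot H^{-1/2}$.
\end{proof}

\section{Upper bounds}\label{S6}

Solutions of \eqref{eik} correspond, through $(m')^\perp=\nabla\psi$, to Lipschitz functions with $|\nabla\psi|=1$ a.e. in $\Omega$ and $\psi=0$ outside. We write $d=\dist(\cdot,\partial\Omega)$, taken negative outside $\Omega$, and
$$I_p(\psi)=\int_{J_{\nabla\psi}\cap\Omega}|[\nabla\psi]|^p\,d\mathcal H^1.$$
A wall is a {\it ridge} if $\psi$ has a concave kink across it, and a {\it valley} otherwise.

\begin{df}
A solution $\psi$ is an $N$-pattern if $\psi=d\in C^{1,1}$ on $\{0<d<2/N\}$ and there is a set $Z\subset\{d\ge2/N\}$ of at most $N$ points such that:
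\begin{itemize}
\item[(i)] on each disc $B_s(x)$ with $x\in\Omega$ and $s=\min\{1,\dist(x,Z)\}/N$, one of $\pm\psi$ is semiconcave with constant $1/s$ (here $\psi$ is continued by $d$);
\item[(ii)] $\nabla\psi$ has a multivalued phase $\varphi$ on $\Omega\setminus Z$ whose branches oscillate by at most $3\pi/2$ on these discs.
\end{itemize}
\end{df}

\begin{lem}\label{real}
There is $c_0>0$ such that each $N$-pattern with $2\le N\le\eta^{-c_0}$ admits an admissible $m$ with $\|v-\nabla\psi\|_{L^1}\lesssim\eta^{c_0}$ and
$$F(m)\lesssim I_4(\psi)+\eta^{c_0}+N^C\eta L|\log\eps|.$$
The last term can be dropped if $\varphi$ has a single vortex.
\end{lem}

\begin{proof}
\step1{Construction} Write $\varphi=\Theta+\phi$, with $\Theta=\sum_{a\in Z}d_a\arg(x-a)$ and $\phi$ single-valued. By (i) and (ii), $\sum|d_a|\le N^C$ and $|D\phi|(B_t)\le N^Ct$ for every disc.

Put $\ell=\eta^{1/4}$ and $\rho=\eta^{1/100}$. Let $k$ be the mean of the kernels $\varrho^s$ over dyadic $s\in[\eta^{1/2},\ell]$. Let $Z'=\{a:d_a\ne0\}$ and set
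$$v=\sin\Big(\frac\pi2\min\Big\{1,\frac{\dist(x,Z')}\eps\Big\}\Big)e^{i(\Theta+\phi*k)},\qquad m_3=\sqrt{1-|v|^2}.$$
In the collar $\{d<1/N\}$ we pass from $\phi*k$ to $\phi$, and from $\psi*k$ to $\psi$, by a cut-off. Then $m$ is admissible.

The first two terms of $E$ are at most $N^C(|\log\eps|+\eta^{-1/2})$. For a single vortex they are at most $2\pi|\log\eps|+N^C\eta^{-1/2}$. It remains to estimate $\sigma=\curl w$, where $w=v-\nabla(\psi*k)$.

For bounded, compactly supported $f$ with $\|\curl f\|_{L^{3/2}}\le1/\eta$, we have
\begin{equation}\label{crude}
\|\curl f\|^2_{\dot H^{-1/2}}\lesssim L\|f\|_\infty\|\curl f\|_{L^1}+\eta.
\end{equation}
Indeed, each dyadic frequency block contributes $\lesssim\|f\|_\infty\|\curl f\|_{L^1}$. The frequencies outside $[\eta,\eta^{-9}]$ contribute $\lesssim\eta$, by Hausdorff--Young.

\step2{Exceptional squares} Take a grid of squares $S$ of side $\ell$, with a partition of unity $\zeta_S$ supported in the $2S$. Call $S$ exceptional if it is within $\rho$ of $Z$, or if $\nabla\psi$ takes on $9S$ three values at mutual distances at least $\rho$.

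In the second case the three values span a triangle of inradius $\gtrsim\rho^2$. On a disc of radius $\rho/N$, make $\pm\psi$ concave by subtracting a quadratic. The superdifferential maps the $C\ell\rho^{-2}$-neighbourhood of $S$ onto a set of area $\gtrsim\rho^4$, while its whole image has area $\lesssim1$. So these squares lie in $\lesssim N^2\rho^{-6}$ discs of radius $C\ell\rho^{-2}$.

Consequently $\sum\|\curl(\zeta_Sw)\|_{L^1}\le N^C\rho$, the sum being over all exceptional squares. Their contribution is negligible by \eqref{crude}.

\step3{Walls} On any other square, either $|w|\le N^C\rho$, or $\varphi$ is within $C\rho$ of two values on $9S$. After a rotation these values are $\pm\vartheta$, with $\rho\ll|\vartheta|\le3\pi/4$. Monotonicity of the superdifferential shows that the two regions are separated by a graph $x_2=\Gamma(x_1)$ with $|\Gamma'|\lesssim\rho/|\vartheta|$.

Put $\xi=x_2-\Gamma(x_1)$, and let $\Sigma$ be the one-dimensional profile of $\operatorname{sgn}(x_2)*k$. It is odd, equals $1$ beyond $\ell$, and satisfies $|\Sigma'(\xi)|\lesssim1/(L(|\xi|+\eta^{1/2}))$. On $2S$,
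$$w=A(\xi)e_1+B(\xi)\nabla\xi+O(\rho),$$
$$A=\cos(\vartheta\Sigma)-\cos\vartheta,\qquad B=\sin(\vartheta\Sigma)-\Sigma\sin\vartheta.$$
All the remainders together have size at most $N^C\rho$, and their curl has mass at most $N^C$. They are negligible by \eqref{crude}.

Let $f_S=\zeta_S(Ae_1+B\nabla\xi)$. The function $A$ is even, $|A'|\le\vartheta^2|\Sigma'|$ and $|A|+|B|\lesssim\vartheta^2(1-|\Sigma|)$. The extension $\zeta_SA(\sqrt{\xi^2+x_3^2})$ to the half-space has Dirichlet energy $\lesssim\ell\vartheta^4/L$. Also $\curl(\zeta_SB\nabla\xi)=B\nabla\zeta_S\wedge\nabla\xi$. Hence
$$\|\curl f_S\|^2_{\dot H^{-1/2}}+\frac1\ell\|f_S\|_2^2\lesssim\frac{\ell\vartheta^4}L.$$
If $f_S\ne0$, the wall contributes $\gtrsim\ell\vartheta^4$ to $I_4$ in $9S$. Distant squares interact through a kernel bounded by $C|x-y|^{-3}$. Schur's test therefore gives $\|\curl\sum f_S\|^2_{\dot H^{-1/2}}\lesssim I_4(\psi)/L$.
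\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
In a layer $y<x_2<y+t$, take the median of the three functions
$$x_2-a,\qquad x_2-a-\tfrac t2(1-\cos\beta),$$
$$y-a+(x_2-y)\cos\beta+\dist\big(x_1,t\tan(\beta/2)\ZZ\big)\sin\beta.$$
It connects the first function to the second, with $I_p\approx\beta^{p-1}$ per unit width. Stack about $\beta^{-3}$ such layers in $-\frac12<x_2<-\frac14$, starting from $1+x_2$, and continue affinely. Call the result $f$, and put
$$\psi=\min\Big\{d,\max\Big\{f,\ \tfrac14+\tfrac{\sqrt3}2\big(x_2+\tfrac34\big)+\tfrac12|x_1|\Big\}\Big\}.$$
This differs from $d$ only in a wedge, where it is polygonal, so it is an $N$-pattern for some $N$. Take the phase in $[0,\pi]$ below the main ridge and in $[-\pi,0]$ above it. It has a single vortex, which we place at $(\frac12,0)$. Finally, $I_4(\psi)\lesssim1$ and $I_p(\psi)\gtrsim\beta^{p-4}$. Apply Lemma \ref{real} and let $\beta\to0$ slowly.
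\end{proof}

The next lemma produces a cost that is quadratic in the jump. It uses a four-adic martingale, in the spirit of Kahane \cite{Ka}.

\begin{lem}\label{wall}
Let $\varkappa>0$ be small and $1-c^2\ge\varkappa$. There is a piecewise linear function $g$ such that $g(y)-cy$ is $1$-periodic and bounded by $1$, and $1-g'^2\ge\varkappa/2$. Its breakpoints lie in $4^{-J}\ZZ$, with $J\lesssim\varkappa^{-2}$. The function
$$\hat W(x)=\min_{y\in\RR}\big(g(y)+|x-(y,0)|\big)$$
has $I_4\lesssim\varkappa(1-c^2)$ per period.
\end{lem}

\begin{proof}
\step1{The slopes} We define $M_j$, constant on four-adic intervals $I$ of generation $j$, starting from $M_0=c$. Put $\varsigma=\sqrt{1-M_j^2}$, and call $I$ {\it active} if $\varsigma^2\ge\varkappa$. On the four children of an active interval, add $b_j\varsigma\,(0,1,-1,0)$ to $M_j$. Elsewhere leave $M_j$ unchanged.

Stage $k$ has $b_j=2^k\varkappa$ and lasts $\lceil5/b_j^2\rceil$ generations. We stop, at a generation $J$, as soon as $8^{-k}\le\varkappa$. Then $J\lesssim\varkappa^{-2}$ and $b_j\lesssim\varkappa^{2/3}\ll\varsigma$. Set $g'=M_J$ and $g(0)=0$.

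Let $\mathbb E$ denote the mean over a period, and put $Y_j=\mathbb E[\varsigma^2{\bf1}_{\rm active}]$. Then $Y_{j+1}\le(1-b_j^2/2)Y_j$. So $Y_j\le8^{-k}(1-c^2)$ at the start of stage $k$. The valley of $\hat W$ on the axis therefore costs
$$16\,\mathbb E\varsigma^4\le16\big(Y_J+\varkappa(1-c^2)\big)\lesssim\varkappa(1-c^2).$$
Let $q''(M)=-(1-M^2)^{-1/2}$ and $q(\pm1)=0$, so that $0\le q(M)\lesssim1-M^2$. An active step lowers the mean of $q(M_j)$ on its interval by $\gtrsim b_j^2\varsigma$. Hence
\begin{equation}\label{mart}
\sum_jb_j^3\,\mathbb E[\varsigma{\bf1}_{\rm active}]\lesssim\sum_k2^k\varkappa\,8^{-k}(1-c^2)\lesssim\varkappa(1-c^2).
\end{equation}

Continue $b_j$ by its last value for $j\ge J$, with no active intervals. The outer children keep the value of their parent, so neighbouring values of $M_j$ differ by $\lesssim b_j\varsigma$. Over $l$ generations, $b_j$ and $\varsigma$ change by factors at most $2\cdot1.1^l$. Thus on $3I$ the function $g$ is within $C|I|b_j\varsigma$ of an affine function of slope $M_j|_I$.

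\step2{The ridges} At a ridge point $x=(x_1,t)$ with $t>0$, let $y_1<y_2$ be the extreme minimizers. For fixed $t$ the intervals $(y_1,y_2)$ are disjoint, because minimizing segments do not cross. In particular $\ell=y_2-y_1\le1$. Choose $I\ni y_1$, of generation $j$, with $|I|/4<\ell\le|I|$.

The function $y\mapsto\hat W(x)-|x-(y,0)|$ is concave, lies below $g$, and touches it at $y_1$ and $y_2$. Its first two derivatives are $\cos\varphi$ and $-\sin^3\varphi/t$, where $\varphi$ is the direction of $x-(y,0)$. By Step 1, $\cos\varphi=M_j+O(b_j\varsigma)$ on the middle half of $[y_1,y_2]$. So $\ell\varsigma^2/t\lesssim b_j$. Since $b_j\ll\varsigma$, it follows that $\sin\varphi\approx\varsigma$ on all of $[y_1,y_2]$.

The jump is therefore $\lesssim\ell\varsigma^2/t$, and arc length on the ridge is $\approx dt/\varsigma$. At each height, boundedly many ridge points belong to $I$. Their total cost is at most
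$$C\int_{t\gtrsim|I|\varsigma^2/b_j}\Big(\frac{|I|\varsigma^2}t\Big)^4\frac{dt}\varsigma\lesssim|I|\,b_j^3\,\varsigma.$$
Such points exist only if $g$ is not affine on $3I$. Then $3I$ contains an active interval of generation $j$, or a division point of an earlier active interval. The latter contributions sum geometrically in $j$. We conclude by \eqref{mart} and symmetry in $x_2$.
\end{proof}

A {\it finite pattern} is a continuous selection from finitely many cones $a+|x-y|$, affine functions of unit slope, and $d$, subject to three conditions. It equals $d$ near $\partial\Omega$. It uses $d$ only in a collar where $d$ is $C^{1,1}$. Any two of the functions are differentiable, with distinct gradients, wherever they coincide.

Three distinct unit vectors are not collinear. So the walls of a finite pattern are finitely many $C^{1,1}$ arcs, meeting at positive angles, with jumps bounded below. Subdivide them so that each carries a continuous phase jump of modulus at most $5\pi/4$. This shows that a finite pattern is an $N$-pattern for some $N$.

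\begin{lem}\label{dense}
If $m$ solves \eqref{eik} and $Q(m)<\infty$, then its potential $\psi$ is a uniform limit of finite patterns with $I_2\lesssim Q(m)$.
\end{lem}

\begin{proof}
\step1{A measure of the defect} We use the gap between the envelopes of Lasry \& Lions \cite{LL}:
$$G_T(x)=T+\min_{y,y'}\Big(\psi(y)-\psi(y')+\frac{|x-y|^2+|x-y'|^2}{2T}\Big)\in[0,T].$$
Since $G_T-|x|^2/T$ is concave, $\sqrt{G_T}$ is $T^{-1/2}$-Lipschitz. For some unit vector $e$,
\begin{equation}\label{fl}
|\psi(x+z)-\psi(x)-e\cdot z|\lesssim G_T(x)+|z\wedge e|^2/T\qquad(|z|\le T/2).
\end{equation}
This is trivial if $G_T(x)\ge T/32$. Otherwise the minimizers $y,y'$ are at distances between $3T/4$ and $5T/4$ from $x$. The directions of $x-y$ and $y'-x$ differ by $\lesssim\sqrt{G_T/T}$. Then \eqref{fl} follows from $\psi(y')-|\cdot-y'|\le\psi\le\psi(y)+|\cdot-y|$.

We claim that for small $T$,
\begin{equation}\label{G}
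\int_\Omega\sqrt{G_T/T}\lesssim T\,Q(m).
\end{equation}
Let $\eta\in2^{-\mathbb N}T$ now be an auxiliary parameter, and put $v=(\nabla\psi)_\eta$. Let $\mu$ be the right side of \eqref{ag}, so that $\mu(\Omega)\lesssim Q(m)$. By Theorem \ref{JOP}(b) and \eqref{ent}, $(P_K)$ holds with a universal $K$; for radii comparable to $\eta$, use Poincar\'e's inequality instead. So Lemmas \ref{count} and \ref{tube} apply. Since $\curl v=0$, Lemma \ref{tube} holds with $\Psi(a)=a^2/K$.

The points where $B_{16T}(x)$ is not $\delta_2$-good have area $\lesssim TQ(m)$, because $Q(m)\gtrsim1$. At the others, (iii) gives $\sqrt{G_{T/2}/T}\lesssim H(T)/T+\sqrt{\eta/T}$.

Among those with $H(T)>\eta$ and $i_x=i$, select disjoint tubes in order of decreasing width. By \eqref{dir}, the points attached to a selected $N_x$ have area $\lesssim2^iH_xT$. They satisfy $H(T)\le16^{-i}H_x$. So they contribute $\lesssim8^{-i}H_x^2\lesssim8^{-i}T\mu(N_x)$. Summing and letting $\eta\to0$ gives \eqref{G}.

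\step2{Construction} Take a small length $t$ as the unit. Replace $\psi$ by $(1-\epsilon)\psi$, with $\epsilon>0$ so small that \eqref{G} persists at the scale used below. Then $G_T\ge\epsilon T$. Fix a small $\beta_0$ and then a large $M$, and put
$$\beta=\min\{\beta_0,\ M^{1/4}\sqrt{G_M}\}.$$
This function is $M^{-1/4}$-Lipschitz. Call $x$ {\it regular} if $\beta(x)<\beta_0$. At a regular point, \eqref{fl} reads, in suitable coordinates,
\begin{equation}\label{fl2}
|\psi(x+z)-\psi(x)-z_1|\lesssim M^{-1/2}\big(\beta(x)^2+z_2^2\big)\qquad(|z|\le100).
\end{equation}
In particular $d(x)>50$.

Let $A$ be a finite $\epsilon'$-net of $\Omega$, with $\epsilon'\ll\epsilon$. Let $A_0$ be a maximal $\frac14$-separated set of non-regular points of $\bar\Omega$. For $k\in a+\ZZ$ define $S_k=\{k\le\psi\le k+1\}\cap\bar\Omega$ and
$$U_k=\min\big\{d,\ \psi(y)+|\cdot-y|\ :\ y\in A_0\cup(A\cap\{\psi\le k-2\})\big\}.$$
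Then $\psi\le U_{k+1}\le U_k$. If $x\in S_k$ is regular and $|z|\le3$, then $(U_k-\psi)(x+z)$ obeys the bound in \eqref{fl2}; use an apex near $x+z-7e$. Hence $U_k\le\psi+1$ on all of $S_k$.

On $S_k$, the function $d$ is not active in $U_k$ or $U_{k+1}$ where $d\ge6$. Indeed, a cone with apex five units closer to $\partial\Omega$ is lower by at least $\epsilon-2\epsilon'$.

Cover $\{\psi=k+1\}\cap\bar\Omega$ by discs $B(x_j,\beta_j/8)$ centred on it, where $\beta_j=\beta(x_j)$ and the discs $B(x_j,\beta_j/40)$ are disjoint. If $x_j$ is not regular, put $w_j=k+\frac34+|\cdot-x_j|$ on $R_j=B_3(x_j)$. If it is regular, put
$$w_j(x_j+z)=k+1+z_1\cos\beta_j+|z_2|\sin\beta_j-\tfrac12(1-\cos\beta_j)$$
on $R_j=x_j+(-\frac54,\frac14)\times(-\beta_j,\beta_j)$. Outside $R_j$ let $w_j=\infty$.

In the regular case, $w_j-\psi=\beta_j|z_2|-\frac12\beta_j^2(z_1+\frac12)$ up to a small multiple of $\beta_j^2$. In both cases, therefore, $w_j>U_k$ on $\{\psi=k\}$ and near $S_k\cap\partial R_j$. Also $\min_jw_j<\psi$ on $\{\psi=k+1\}$. It follows that the functions
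$$\hat\psi=\max\big\{U_{k+1},\ \min\{U_k,\min_jw_j\}\big\}\quad\text{on }S_k$$
match near the level sets. Moreover $\psi\le\hat\psi\le\psi+1$, and $\hat\psi=d$ near $\partial\Omega$.

Adding very small generic positive constants to the cones and affine functions makes $\hat\psi$ a finite pattern. For pairs involving $d$, this uses Sard's theorem on $\partial\Omega$.

\step3{Energy} Consider first a unit disc meeting $\{\beta\ge\beta_0/2\}$. There $\hat\psi$ is locally a continuous selection from boundedly many $1$-Lipschitz functions whose Hessians have bounded mass. On a line, Rolle's theorem bounds the sum of $|f'|$ over the zeros of $f$ by $\operatorname{Var}f'+\sup|f'|$. Applying this to the differences shows that the disc contributes $\lesssim1\lesssim\int\beta$ to $I_2$.

Next let $x\in S_k$ and $\beta=\beta(x)<\beta_0/2$. On $B_{2\beta}(x)$, the functions $U_k$ and $U_{k+1}$ are uniformly semiconcave and within $C\beta^2$ of an affine function. So on $B_\beta(x)$ their jumps are $\lesssim\beta$ and their Hessians have mass $\lesssim\beta^2$. By covering, their ridges contribute $\lesssim\int\beta$.

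The same argument shows that on a rectangle $R_j$ meeting this region, their gradients are within $CM^{-1/4}\beta_j$ of its direction $e_j$. So the sets $\{w_j=U_k\}$ and $\{w_j=U_{k+1}\}$ lie on four Lipschitz graphs.

It remains to count the walls between two functions $w_i,w_j$ of the same slab. Suppose that $R_i$ meets $R_j$ at $y$, with $\beta_i\le\beta_j$. By \eqref{fl2}, $\psi(y+e_i)-\psi(y-e_j)\ge2-C\beta_j^2$. Hence $|e_i-e_j|\lesssim\beta_j$. Since $\psi(x_i)=\psi(x_j)$, this gives $|x_i-x_j|\lesssim\beta_j$, and then $\beta_i\ge\beta_j/2$. So each $R_j$ has boundedly many neighbours, and the walls involving $w_j$ cost $\lesssim\beta_j^2$.

Finally, $\sum_{k,j}\beta_j^2\lesssim|\{x\in\Omega:\dist(\psi(x),a+\ZZ)\le\beta(x)\}|$. The mean of the right side over $a\in(0,1)$ is $\lesssim\int_\Omega\beta$. For a suitable $a$ we obtain $I_2(\hat\psi)\lesssim\int_\Omega\beta$. In the original units this is $\lesssim Q(m)$, by \eqref{G}. Now let $t\to0$.
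\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The lower bound follows from \eqref{main}, on dividing by $\kappa\to0$ and using Fatou's lemma. Uniform convergence of solutions implies $L^2$ convergence of their gradients. By Lemma \ref{dense}, it therefore suffices to prove $\Gamma\text{-}\limsup F/\kappa\lesssim I_2(\psi)$ for a finite pattern $\psi$. Constants in $O(\cdot)$ and $\asymp$ may depend on $\psi$.

\step1{Inserting the microstructure} Let $\gamma=\kappa^2$. Cut the walls into pieces of length about $\gamma^{10}$, leaving out a total length $O(\gamma)$ near the vertices and between the pieces. We treat a piece of valley; for a ridge, change all signs.

After rescaling, $\psi=\max\{f^+,f^-\}$ on $R=(-1,1)\times(-\gamma,\gamma)$. Here $f^\pm$ are $O(\gamma^{10})$-close in $C^1$ to $cx_1\pm sx_2$, with $c^2+s^2=1$ and $s>0$. Put $W=cx_1+s|x_2|$ and $\lambda=(1-\cos\gamma)/s$. Define
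$$V=W\cos\gamma+\omega(sx_1-c|x_2|)\sin\gamma,\qquad\ell_\pm=\mp x_1+1\pm c-\gamma.$$
Here $\omega$ is a sawtooth function with slopes $\pm1$ and teeth of width $\asymp\gamma^2$. It is chosen so that $|\omega(y)\sin\gamma-\lambda(cy+\gamma/2)|\le\lambda\gamma/10$. Then $|\nabla V|=1$ and
$$|V-W-\lambda(\gamma/2-|x_2|)|\le\lambda\gamma/10.$$
Take $\hat W$ from Lemma \ref{wall} with $\varkappa=C_1\kappa$, where $C_1$ is a large constant. With $p=\gamma^{20}$, set $\tilde W=p\hat W(\cdot/p)+\lambda\gamma/4$. Replace $\psi$ on $R$ by
$$\max\big\{\psi,\ \min\{\tilde W,V,\ell_+,\ell_-\}\big\}.$$
This equals $\psi$ near $\partial R$. It equals $\tilde W$ where $|x_2|\le\gamma/10$ and $|x_1|\le1-O(\gamma)$.

By semiconcavity, $|\nabla\tilde W-\nabla W|\le\gamma^9$ for $|x_2|\ge\gamma/20$. So $V$ creates $O(\gamma^{-2})$ walls of length $O(\gamma)$ and jump $O(\gamma)$. The functions $\ell_\pm$ have extremal slope in $x_1$. So their walls meet each horizontal line boundedly often, and their normals satisfy $|\nu_1|=|[\nabla\psi]|/2$. They cost $O(\gamma)$. The resulting solution $\psi_\kappa$ satisfies
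$$I_4(\psi_\kappa)\lesssim C_1\kappa\,I_2(\psi)+O(\kappa^2).$$

\step2{Complexity} Add to $Z$ the breakpoints of $\tilde W$ on the axis, and the two points of the axis where $\tilde W=\ell_\pm$. The function $\tilde W$ is semiconcave with constant $1/|x_2|$. Its minimizers lie within $C|x_2|/\sqrt\varkappa$ of $x_1$. So near the rest of the axis it is the maximum of two affine functions.

Suppose that three of $f^\pm$, $\ell_\pm$, $\tilde W$ and the affine pieces of $V$ are active on a disc of radius $t\le\gamma^5$. Their gradients are then $\gamma^9$-close to three constant unit vectors at mutual distances $\gtrsim\gamma$. So their differences define a map that is bi-Lipschitz with constant $\gamma^{-C}$. Hence the disc lies within $\gamma^{-C}t$ of one point determined by the triple. We add these points to $Z$ as well.

Where only two functions are active, the solution is their maximum or their minimum, and $\tilde W$ enters only through a minimum. Across the new walls choose phase jumps of modulus at most $\pi$. Thus $\psi_\kappa$ is an $N$-pattern with $N=O(\kappa^{-C}4^J)$.

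Since $J\lesssim C_1^{-2}\log(e/\Lambda)$, we may fix $C_1$ so that eventually $N\le\eta^{-c_0}$ and $N^C\le\Lambda^{-1/4}$. Moreover $\eta L|\log\eps|=\Lambda+\eta L^2\lesssim\Lambda^{1/2}$. Lemma \ref{real} now gives admissible fields with $v\to\nabla\psi$ in $L^1$ and $F\lesssim\kappa I_2(\psi)+o(\kappa)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ARS} F. Alouges, T. Rivi\`ere, S. Serfaty, N\'eel and cross-tie wall energies for planar micromagnetic configurations, ESAIM COCV 8 (2002), 31--68.
\bibitem{ADM} L. Ambrosio, C. De Lellis, C. Mantegazza, Line energies for gradient vector fields in the plane, Calc. Var. PDE 9 (1999), 327--355.
\bibitem{BMMPS} L. Bronsard, B. Merlet, A. Monteil, M. Pegon, D. Stantejsky, On a Ginzburg--Landau energy with heavily penalized divergence and tangential anchoring, arXiv:2612.23262.
\bibitem{CET} P. Constantin, W. E, E. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165 (1994), 207--209.
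\bibitem{CIM} R. C\^ote, R. Ignat, E. Miot, A thin-film limit in the Landau--Lifshitz--Gilbert equation relevant for the formation of N\'eel walls, arXiv:1406.2709.
\bibitem{DLI} C. De Lellis, R. Ignat, A regularizing property of the 2D-eikonal equation, arXiv:1409.2102.
\bibitem{DKO} A. DeSimone, H. Kn\"upfer, F. Otto, 2-d stability of the N\'eel wall, Calc. Var. PDE 27 (2006), 233--253.
\bibitem{DKMO} A. DeSimone, R. V. Kohn, S. M\"uller, F. Otto, A compactness result in the gradient theory of phase transitions, Proc. Roy. Soc. Edinburgh A 131 (2001), 833--844.
\bibitem{GL} F. Ghiraldin, X. Lamy, Optimal Besov differentiability for entropy solutions of the eikonal equation, arXiv:1802.01373.
\bibitem{IO08} R. Ignat, F. Otto, A compactness result in thin-film micromagnetics and the optimality of the N\'eel wall, J. Eur. Math. Soc. 10 (2008), 909--956.
\bibitem{IO11} R. Ignat, F. Otto, A compactness result for Landau state in thin-film micromagnetics, Ann. Inst. H. Poincar\'e C 28 (2011), 247--282; arXiv:1009.1649.
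\bibitem{JOP} P.-E. Jabin, F. Otto, B. Perthame, Line-energy Ginzburg--Landau models: zero-energy states, Ann. Sc. Norm. Super. Pisa (5) 1 (2002), 187--202.
\bibitem{Ka} J.-P. Kahane, Trois notes sur les ensembles parfaits lin\'eaires, Enseign. Math. 15 (1969), 185--192.
\bibitem{LM} X. Lamy, E. Marconi, Rectifiability of entropy productions for weak solutions of the 2D eikonal equation with supercritical regularity, arXiv:2509.16692.
\bibitem{LL} J.-M. Lasry, P.-L. Lions, A remark on regularization in Hilbert spaces, Israel J. Math. 55 (1986), 257--266.
\end{thebibliography}
\end{document}
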